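\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Convergence Rates for Dirichlet Eigenvalues\\ of Elliptic Systems in Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For symmetric elliptic systems with bounded measurable $\e$-periodic coefficients in a Lipschitz domain, we show that each Dirichlet eigenvalue differs from its homogenized limit $\lambda$ by at most $C\min\{\e\lambda^{3/2},\,\lambda^{1/2}+\e^2\lambda^2\}$. We construct examples showing that the exponents are optimal in each of the three resulting ranges of $\lambda$.
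\end{abstract}

\section{Introduction}

The subject of this paper is the dependence on the index of the homogenization error for Dirichlet eigenvalues. Let
\begin{equation}\label{operator}
\cL_\e=-\operatorname{div}\big(A(x/\e)\nabla\big),\qquad \e>0,
\end{equation}
act on functions of $x\in\R^d$ with $m$ components, where $d\ge2$ and $m\ge1$. The tensor $A=(a_{ij}^{\alpha\beta})$ is real and measurable. For some $\kappa\in(0,1)$ it satisfies
\begin{equation}\label{ellipticity}
\kappa|\xi|^2\le a_{ij}^{\alpha\beta}(y)\xi_i^\alpha\xi_j^\beta\le\kappa^{-1}|\xi|^2\qquad(y\in\R^d,\ \xi\in\R^{dm}),
\end{equation}
and it is symmetric and periodic:
\begin{equation}\label{symmetry}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha},\qquad A(y+z)=A(y)\quad(z\in\mathbb Z^d).
\end{equation}
Write $\cL_0$ for the homogenized operator. For $\e\ge0$, let $\lambda_{\e,1}\le\lambda_{\e,2}\le\cdots$ be the Dirichlet eigenvalues of $\cL_\e$ in a bounded domain $\Omega$, counted with multiplicity.

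Kenig, Lin and Shen \cite[Theorem 1.1]{KLS} proved that
\begin{equation}\label{KLS}
|\lambda_{\e,k}-\lambda_{0,k}|\le C\e\lambda_{0,k}^{3/2}
\end{equation}
if $\Omega$ is $C^{1,1}$ (or convex, when $m=1$) and, when $m\ge2$, $A$ is H\"older continuous. Our main theorem improves this rate and requires no smoothness.

\begin{thm}\label{theorem-A}
Let $A$ satisfy \eqref{ellipticity}--\eqref{symmetry} and let $\Omega$ be a bounded Lipschitz domain. Then, for all $\e>0$ and $k\ge1$,
\begin{equation}\label{main}
|\lambda_{\e,k}-\lambda_{0,k}|\le C\,R(\e,\lambda_{0,k}),\qquad
R(\e,\lambda)=\min\big\{\e\lambda^{3/2},\ \lambda^{1/2}+\e^2\lambda^2\big\},
\end{equation}
where $C$ depends only on $d$, $m$, $\kappa$ and $\Omega$.
\end{thm}

\begin{remark}
Ellipticity gives $\lambda_{\e,k}\approx\lambda_{0,k}$, so only the range $\lambda\le\e^{-2}$ is of interest. There
$$
R(\e,\lambda)\approx
\begin{cases}
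\e\lambda^{3/2}&\text{if }\lambda\le\e^{-1},\\
\lambda^{1/2}&\text{if }\e^{-1}\le\lambda\le\e^{-4/3},\\
\e^2\lambda^2&\text{if }\e^{-4/3}\le\lambda\le\e^{-2}.
\end{cases}
$$
Thus \eqref{main} gains a power of $\e$ over \eqref{KLS} at $\lambda=\e^{-\theta}$ for every $1<\theta<2$. In particular, the error in the frequency $\sqrt{\lambda_{\e,k}}$ stays bounded up to $\lambda_{0,k}=\e^{-4/3}$, whereas \eqref{KLS} gives this up to $\e^{-1}$.
\end{remark}

Among estimates for systems that are uniform in $k$, \eqref{KLS} is the best that we have found in the literature; see also \cite[Section 6.2]{Shen}. In Lipschitz domains the $L^2$ estimates of \cite{KLS2} give the rate $\e|\ln\e|^{\frac12+\sigma}\lambda_{0,k}^2$, $\sigma>0$, for H\"older continuous $A$; see \cite{Xu} for related estimates. First-order expansions for fixed $k$ are studied in \cite{SV,MV,Prange,Zhuge}, and the case $d=1$ in \cite{CZ}. The estimates for eigenfunctions in \cite{KLS} were recently extended, for scalar equations, in \cite{GWW,HZ}.

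Our second theorem shows that all three ranges occur. For given $A$ and $\Omega$, put
$$
\mathcal E(\e,\lambda)=\sup\big\{|\lambda_{t,k}-\lambda_{0,k}|:\ 0<t\le\e,\ \lambda_{0,k}\le\lambda\big\}.
$$
Since $R$ increases in both variables, Theorem \ref{theorem-A} says exactly that $\mathcal E\le CR$.

\begin{thm}\label{theorem-B}
In each of the following cases there are a tensor $A$ satisfying \eqref{ellipticity}--\eqref{symmetry} and constants $c,C>0$ such that the stated bound holds for all $0<\e\le1$.
\begin{enumerate}
\item[(i)] Let $d=m=2$ and let $\Omega$ be a suitable equilateral triangle. For a smooth $A$,
$$\mathcal E(\e,\lambda)\ge c\,\e\lambda^{3/2}\qquad\text{if } C\le\lambda\le\e^{-2/3}.$$
\item[(ii)] Let $d\ge3$ and $0<\delta\le1/2$. For some $m$, a smooth convex $\Omega$ and a smooth $A$,
$$\mathcal E(\e,\lambda)\ge c\,\lambda^{-\delta}\min\{\e\lambda^{3/2},\lambda^{1/2}\}\qquad\text{if }\lambda\ge\max\{C,\e^{-\delta}\}.$$
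\item[(iii)] Let $d\ge2$, $m=1$ and $\Omega=(0,\pi)^d$. For a two-phase laminate $A$,
$$\mathcal E(\e,\lambda)\ge c\,\e^2\lambda^2\qquad\text{if } C\e^{-4/3}\le\lambda\le\e^{-2}.$$
\end{enumerate}
\end{thm}

\begin{remark}
For $d\ge3$ it follows that the power of $\e$ in \eqref{main} cannot be improved at any scale $\lambda=\e^{-\theta}$, $0<\theta\le2$. In (i) and (iii) the lower bound is obtained at $t=\e$. In (ii) it is obtained at $t=\e/j$ for an integer $j$, with $j=1$ if $\lambda\le\e^{-1+\delta}$. As $A(jy)$ satisfies \eqref{ellipticity}--\eqref{symmetry} with the same $\kappa$, optimality within the class of Theorem \ref{theorem-A} holds at each individual $\e$. For $\e^{-2/3}\ll\lambda\ll\e^{-4/3}$ we do not know whether the factor $\lambda^{-\delta}$ can be removed, whether $m$ can be kept fixed as $\delta\to0$, or what happens when $d=2$.
\end{remark}

We now describe the proofs. In Section 2 we replace $\cL_\e$ by an operator with symbol $\hA(\xi)+\e N(\xi)+K\e^2|\xi|^4$. The cubic matrix $N$ is familiar from the spectral approach of Birman and Suslina \cite{BS,DS}, and the smoothing that we use is the Steklov average, as in \cite{ZP}. The matrix $N$ vanishes for scalar equations but not for systems. Section 3 shows that it moves eigenvalues by at most $C\e\lambda^{3/2}$. The use of the Rellich identity for approximate eigenfunctions there follows \cite{KLS,BH}.

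The gain at high energy comes from the oddness of $N$, which makes its first-order effect on the phase volume cancel. To exploit this we need a Weyl law with a remainder of surface order, uniformly in $\e$. Courant's method loses a logarithm in Lipschitz domains (see \cite{FL,JL}), so Section 4 contains a complete proof. It is based on Seeley's idea \cite{Seeley} of following a wave until it meets the boundary; see also \cite{Ivrii}.

Theorem \ref{theorem-B} is proved in Section 5. For part (ii) we construct systems with very large clusters of eigenvalues and show that $N$ splits them. That degenerate periodic orbits produce large Weyl remainders is an old idea; see \cite{LT}.

Throughout, functions take values in $\mathbb C^m$ and are extended by zero, $\|\cdot\|$ is the $L^2$ norm, $D=-i\nabla$, and the Fourier transform in $\R^d$ is unitary. In Sections 2--4, constants depend only on $d,m,\kappa,\Omega$.

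\section{Reduction to constant coefficients}

Let $Y=[0,1)^d$, let $\chi_j$ be the usual $m\times m$ correctors with mean zero, and put $\chi_\xi=\sum_j\xi_j\chi_j$. For $\xi\in\R^d$ and $e\in\mathbb C^m$, the field $F=\xi\otimes e+\nabla\chi_\xi e$ satisfies $\operatorname{div}(AF)=0$. The symbol $\hA(\xi)$ of $\cL_0$ and the Hermitian matrix $N(\xi)$ are given by
\begin{equation}\label{def-N}
\ip{\hA(\xi)e}{e}=\int_Y\ip{AF}{F},\qquad
\ip{N(\xi)e}{e}=2\operatorname{Im}\int_Y\ip{AF}{\xi\otimes\chi_\xi e}.
\end{equation}
We have $\kappa|\xi|^2\le\hA(\xi)\le\kappa^{-1}|\xi|^2$, and $N$ is a homogeneous cubic polynomial with coefficients bounded by $C$.

By the form with symbol $p$ we mean $\int\ip{p(\xi)\hat u}{\hat u}\,d\xi$. Let $\fa_\e$, $\e\ge0$, be the energy form of $\cL_\e$. Fix a radial $\zeta\in C_0^\infty(B(0,1))$ with $0\le\zeta\le1$, equal to $1$ near the origin, such that $|\zeta(\xi)N(\xi)|\le\frac\kappa4|\xi|^2$. Let $\fb_\e$ be the form with symbol $\e\zeta(\e\xi)N(\xi)$, so that $|\fb_\e(u)|\le\frac14\fa_0(u)$. Let $\fm_\e$ be the form with symbol
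$$
h_\e(\xi)=\hA(\xi)+\e N(\xi)+K\e^2|\xi|^4 .
$$
The constant $K$ is fixed in Lemma \ref{lemma-transplant}. We take it so large that
\begin{equation}\label{h-properties}
h_\e\ge\tfrac\kappa2|\xi|^2+\tfrac K2\e^2|\xi|^4,\qquad
\xi\cdot\nabla h_\e\ge h_\e,\qquad h_\e\ge\hA+\e\zeta(\e\xi)N .
\end{equation}
Note that $\fm_\e(u)\approx\|\nabla u\|^2+\e^2\|\nabla^2u\|^2$, and that $\fm_\e(u)$ is the integral of a quadratic form in $(\nabla u,\e\nabla^2u)$ with bounded constant coefficients. For a form $\fq$ and a bounded open set $U$, let $\lambda_k(\fq,U)$ be the $k$th minimax value of $\fq$ on $C_0^\infty(U)$. Put $\nu_{\e,k}=\lambda_k(\fm_\e,\Omega)$, so that $\nu_{0,k}=\lambda_{0,k}$.

For periodic $w$, let $q_\xi(w)=\int_Y\ip{A\nabla_\xi w}{\nabla_\xi w}$, where $\nabla_\xi w=\nabla w+i\xi\otimes w$. Put $J_\xi=I+i\chi_\xi$.

\begin{lemma}\label{lemma-cell}
Let $\xi\in[-\pi,\pi]^d$, $e\in\mathbb C^m$, and let $z\in H^1_{\rm per}(Y)$ have mean zero. Then
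\begin{align}
q_\xi(J_\xi e)&=\ip{(\hA(\xi)+N(\xi))e}{e}+O(|\xi|^4|e|^2),\label{cell-1}\\
q_\xi(J_\xi e+z)&\ge\ip{(\hA(\xi)+N(\xi))e}{e}-C|\xi|^4|e|^2+c\|z\|_{H^1(Y)}^2.\label{cell-2}
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla_\xi J_\xi e=iF-\xi\otimes\chi_\xi e$, \eqref{cell-1} follows from \eqref{def-N}. As $\int_Y\ip{AF}{\nabla z}=0$, the cross term in $q_\xi(J_\xi e+z)$ is $O(|\xi|^2|e|\,\|z\|_{H^1})$. Fourier series give $q_\xi(z)\ge c\|z\|_{H^1}^2$, and \eqref{cell-2} follows.
\end{proof}

\begin{lemma}\label{lemma-transplant}
Let $\fq=\fa_\e$ or $\fq=\fa_0+\fb_\e$. If $K$ is large, there are linear maps $S:C_0^\infty\to C_0^\infty$ and $T:C_0^\infty\to H^1(\R^d)$, which enlarge supports by at most $C\e$, such that
\begin{align*}
\fm_\e(Su)&\le\fq(u),&\|Su\|^2&\ge\|u\|^2-C\e^2\fq(u),\\
\fq(Tu)&\le\fm_\e(u),&\|Tu\|^2&\ge\|u\|^2-C\e^2\fm_\e(u).
\end{align*}
\end{lemma}

\begin{proof}
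By dilation we may take $\e=1$. Write $h=h_1$. Let $S$ be the average over a centered cube of integer side $b$. Its symbol $s(\xi)=\prod_j\sin(b\xi_j/2)/(b\xi_j/2)$ satisfies
$$
c\min\{1,b^2|\xi|^2\}\le1-s(\xi)^2\le Cb^2|\xi|^2,\qquad |s(\xi)|\le C(b|\xi|)^{-1}.
$$
This already gives the lower bound for $\|Su\|$. For $\xi\in[-\pi,\pi]^d$ put $\xi^n=\xi+2\pi n$ and $\varrho=\min\{|\xi|,b^{-1}\}$. Since $b$ is an integer, the $j$th factor of $s(\xi^n)$ is $O(\varrho/|n_j|)$ when $n_j\neq0$. Hence
\begin{equation}\label{alias}
|s(\xi^n)|\le C\varrho/|n|\quad(n\ne0),\qquad \sum_{n\ne0}s(\xi^n)^2\le C\varrho^2 .
\end{equation}

Consider $\fq=\fa_1$. Put $w_n=\hat u(\xi^n)$ and $w(y)=\sum_nw_ne^{2\pi in\cdot y}$. By the Bloch decomposition, $\|u\|^2$, $\fa_1(u)$ and $\fm_1(u)$ are the integrals over $\xi\in[-\pi,\pi]^d$ of $\|w\|^2_{L^2(Y)}$, $q_\xi(w)$ and $\sum_n\ip{h(\xi^n)w_n}{w_n}$. It therefore suffices to argue for fixed $\xi$.

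Let $Tu=Su+\sum_j\chi_j\partial_jSu$. It corresponds to
$$
\widetilde w=s(\xi)J_\xi w_0+w',\qquad w'=\sum_{n\ne0}s(\xi^n)e^{2\pi in\cdot y}J_{\xi^n}w_n .
$$
Put $\sigma^2=\sum_{n\ne0}|\xi^n|^4|w_n|^2$. By \eqref{alias} and the Cauchy inequality, $\|w'\|_{H^1}\le C|\xi|\sigma$. So \eqref{cell-1} gives
$$
q_\xi(\widetilde w)\le\ip{(\hA(\xi)+N(\xi))w_0}{w_0}+C|\xi|^4|w_0|^2+C\sigma^2,
$$
with $C$ independent of $b$ and $K$. We fix $K$ so large that the right side is at most $\sum_n\ip{h(\xi^n)w_n}{w_n}$. Moreover,
$$
\|\widetilde w\|^2\ge\Big|\int_Y\widetilde w\Big|^2\ge s(\xi)^2|w_0|^2-C|\xi||w_0|\sigma\ge\|w\|^2-Cb^2(|\xi|^2|w_0|^2+\sigma^2).
$$
This proves both assertions on $T$.

Next, by \eqref{alias}, the integrand for $\fm_1(Su)$ is at most
\begin{equation}\label{S-fiber}
s(\xi)^2\ip{h(\xi)w_0}{w_0}+C\varrho^2\|\nabla w\|^2 .
\end{equation}
If $|\xi|>b^{-1/2}$, this is at most $Cb^{-1}(|\xi|^2|w_0|^2+\|\nabla w\|^2)\le Cb^{-1}q_\xi(w)$. If $|\xi|\le b^{-1/2}$, then $1-s(\xi)^2\ge cb|\xi|^2$. Writing $w=J_\xi w_0+z$, we then bound \eqref{S-fiber} by
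$$
\ip{(\hA(\xi)+N(\xi))w_0}{w_0}+(C-cb)|\xi|^4|w_0|^2+Cb^{-2}\|z\|_{H^1}^2 .
$$
In view of \eqref{cell-2}, \eqref{S-fiber} is at most $q_\xi(w)$ in both cases once $b$ is large.

For $\fq=\fa_0+\fb_1$ take $T=I$ and use \eqref{h-properties}. The same two cases give $s^2h\le Cb^{-1}|\xi|^2$ for $|\xi|>b^{-1/2}$, and $s^2h\le\hA+N+(C-cb)|\xi|^4$ for $|\xi|\le b^{-1/2}$. Thus $s^2h\le\hA+\zeta N$ on $\R^d$ if $b$ is large.
\end{proof}

\begin{thm}\label{theorem-reduction}
There is $c_0\in(0,1)$ such that, if $\e^2\lambda_{0,k}\le c_0$, the three numbers $\lambda_{\e,k}$, $\nu_{\e,k}$ and $\lambda_k(\fa_0+\fb_\e,\Omega)$ differ by at most $C(\e\lambda_{0,k}+\e^2\lambda_{0,k}^2)$.
\end{thm}

\begin{proof}
The hypothesis makes $\e$ small. Choose a vector field $\Xi\in C_0^\infty(\R^d;\R^d)$ with $\Xi\cdot n\ge c>0$ a.e.\ on $\partial\Omega$, and let $\Phi_t$ be its flow. In a boundary chart where $\Omega=\{x_d>\psi(x')\}$, the function $x_d-\psi(x')$ decreases at a definite rate along the flow near $\partial\Omega$. Hence, for a large constant $C_1$, the domains $\Omega^\pm=\Phi_{\pm C_1\e}(\Omega)$ satisfy
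$$
\Omega^-+\overline{B}(0,C\e)\subset\Omega,\qquad\Omega+\overline{B}(0,C\e)\subset\Omega^+,
$$
with $C$ as in Lemma \ref{lemma-transplant}. The maps $\Phi_{\pm C_1\e}$ are within $O(\e)$ of the identity in $C^2$. Composition with them changes $\fm_\e(u)$ and $\|u\|^2$ by factors $1+O(\e)$. Therefore $\lambda_k(\fm_\e,\Omega^\pm)=(1+O(\e))\nu_{\e,k}$.

Let $\fq$ be as in Lemma \ref{lemma-transplant}. If $\|u\|^2\ge\mu\,\fm_\e(u)$ on a $k$-dimensional space and $\mu>C\e^2$, then $T$ is injective on that space and $\|Tu\|^2\ge(\mu-C\e^2)\fq(Tu)$ there. The same reasoning applies to $S$. By the minimax principle,
$$
\frac1{\lambda_k(\fm_\e,\Omega^-)}-C\e^2\le\frac1{\lambda_k(\fq,\Omega)}\le\frac1{\lambda_k(\fm_\e,\Omega^+)}+C\e^2 .
$$
Since $\lambda_k(\fq,\Omega)\approx\lambda_{0,k}$, the theorem follows.
\end{proof}

\begin{remark}
By \eqref{def-N}, $\ip{N(\xi)e}{e}=0$ for real $e$. So $N=0$ when $m=1$, and in that case Theorem \ref{theorem-reduction} gives the smaller rate $\e\lambda+\e^2\lambda^2$. Parts (i) and (ii) of Theorem \ref{theorem-B} show that this rate is false for systems.
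\end{remark}

\section{Convergence rates for low eigenvalues}

In this section we identify the first-order effect of $N$ and deduce \eqref{KLS} under the hypotheses of Theorem \ref{theorem-A}.

\begin{lemma}\label{lemma-boundary}
Let $u\in H_0^1(\Omega)$ and $\cL_0u=f\in L^2(\Omega)$ in $\Omega$. Then $\cL_0u=f-g\,d\sigma$ in $\R^d$ for some $g\in L^2(\partial\Omega)$. For $E\ge0$ and $0<\e\le t$,
\begin{gather}
\|g\|^2\le C\big(\|\nabla u\|^2+E\|u\|^2+\|f-Eu\|\,\|\nabla u\|\big),\label{rellich}\\
\mathfrak e(u):=\e^2\int_{|\xi|\le1/\e}|\xi|^4|\hat u|^2\,d\xi\le C\big(\e^2\|f\|^2+\e\|g\|^2\big),\label{e-bound}\\
\big|\e^{-1}\fb_\e(u)-t^{-1}\fb_t(u)\big|\le C\big(t\|f\|^2+\|g\|^2\big).\label{b-bound}
\end{gather}
\end{lemma}

\begin{proof}
In a smooth domain $g$ is the conormal derivative. The Rellich identity \cite[Lemma 4.1]{KLS}, with a transversal field $\Xi$, gives
$$
\|g\|^2\le C\|\nabla u\|^2+C\big|\operatorname{Re}\ip{f}{\Xi\cdot\nabla u}\big| .
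$$
For Lipschitz $\Omega$, solve the same problem in smooth domains $\Omega_j\uparrow\Omega$ of uniform Lipschitz character, whose surface measures converge to $\sigma$ and which admit a common field $\Xi$ \cite[Theorem 1.12]{Verchota}. The solutions converge to $u$ in $H^1(\R^d)$, and the measures $g_j\,d\sigma_j$ converge weakly to a measure $g\,d\sigma$ obeying the same bound. Since $2\operatorname{Re}\ip{u}{\Xi\cdot\nabla u}=-\int|u|^2\operatorname{div}\Xi$, we obtain \eqref{rellich}.

We have $\sigma(B(x,r))\le Cr^{d-1}$. By Schur's test, kernels that are $O(t(t+|x-y|)^{-d})$ are bounded on $L^2(\partial\Omega)$ uniformly in $t$. Applying this to a smooth cutoff in frequency gives
\begin{equation}\label{agmon}
\int_{|\xi|\le1/t}|\widehat{g\sigma}|^2\,d\xi\le Ct^{-1}\|g\|^2\qquad(t>0).
\end{equation}
As $\hat u=\hA^{-1}(\hat f-\widehat{g\sigma})$, \eqref{e-bound} follows.

The left side of \eqref{b-bound} is the modulus of the form with symbol $(\zeta(\e\xi)-\zeta(t\xi))p(\xi)$, evaluated at $f-g\,d\sigma$. Here $p=\hA^{-1}N\hA^{-1}$ is odd and homogeneous of degree $-1$. This symbol vanishes for $|\xi|\le c/t$. So the term quadratic in $f$ is $O(t\|f\|^2)$. By \eqref{agmon} and a dyadic decomposition, the mixed terms are $O(t^{1/2}\|f\|\|g\|)$.

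The convolution kernel $\mathcal K$ of $p(D)$ is odd, smooth away from $0$, and homogeneous of degree $1-d$. The kernel of $\zeta(tD)p(D)$ differs from $\mathcal K1_{|x|>t}$ by $O(t(t+|x|)^{-d})$, and likewise with $\e$ in place of $t$. By the theorem of Coifman, McIntosh and Meyer \cite{CMM}, the truncations of such a kernel $\mathcal K$ are uniformly bounded on $L^2(\partial\Omega)$. The term quadratic in $g$ is therefore $O(\|g\|^2)$.
\end{proof}

For $\Lambda\ge\lambda_{0,1}$, let $X$ be the span of the Dirichlet eigenfunctions of $\cL_0$ with eigenvalue at most $\Lambda$. Let $\sH$ and $\sB$ be the Hermitian operators on $X$ defined by the forms $\fa_0$ and $\fb_\e$.

\begin{thm}\label{theorem-matrix}
If $\e^2\Lambda\le c_0$, then $\|\sB\|\le C\e\Lambda^{3/2}$, and the $k$th eigenvalue $\mu_k$ of $\sH+\sB$ satisfies
$$
|\lambda_{\e,k}-\mu_k|\le C(\e\Lambda+\e^2\Lambda^2)\qquad\text{whenever }\lambda_{0,k}\le\Lambda/4 .
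$$
\end{thm}

\begin{proof}
For $u\in X$ we have $\|f\|\le\Lambda\|u\|$ and, by \eqref{rellich}, $\|g\|^2\le C\Lambda^{3/2}\|u\|^2$. Also $|t^{-1}\fb_t(u)|\le Ct^{-3}\|u\|^2$. So \eqref{b-bound} with $t=\Lambda^{-1/2}$ gives the bound on $\sB$.

By Theorem \ref{theorem-reduction} it remains to compare $\mu_k$ with $\lambda_k(\fa_0+\fb_\e,\Omega)$. Clearly
$$
\lambda_k(\fa_0+\fb_\e,\Omega)\le\mu_k\le\tfrac54\lambda_{0,k}\le\Lambda/2 .
$$
For the opposite bound, let $w\in H_0^1(\Omega)$ be orthogonal to the first $k-1$ eigenvectors of $\sH+\sB$. Write $w=u+v$ with $u\in X$ and $v\perp X$, and put $\varpi=\ip{(\sH+\sB-\mu_k)u}{u}\ge0$. We have $|\fb_\e(u,v)|\le C\mathfrak e(u)^{1/2}\|\nabla v\|$, $|\fb_\e(v)|\le\frac14\fa_0(v)$ and $\fa_0(v)\ge\Lambda\|v\|^2$. Hence
$$
(\fa_0+\fb_\e)(w)-\mu_k\|w\|^2\ge\varpi-C\mathfrak e(u).
$$
By the spectral theorem for $\sH+\sB$,
$$
\|(\sH-\mu_k)u\|\le C(\Lambda\varpi)^{1/2}+C\e\Lambda^{3/2}\|u\| .
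$$
So \eqref{e-bound} and \eqref{rellich}, with $E=\mu_k$, give
$$
\mathfrak e(u)\le C(\e\Lambda+\e^2\Lambda^2)\|u\|^2+C\e\Lambda\,\varpi^{1/2}\|u\| .
$$
Thus $\varpi-C\mathfrak e(u)\ge-C(\e\Lambda+\e^2\Lambda^2)\|w\|^2$, and the minimax principle completes the proof.
\end{proof}

Taking $\Lambda=4\lambda_{0,k}$, we obtain
\begin{equation}\label{low}
|\lambda_{\e,k}-\lambda_{0,k}|\le C\e\lambda_{0,k}^{3/2}\qquad\text{if }4\e^2\lambda_{0,k}\le c_0 .
\end{equation}

\section{Convergence rates for high eigenvalues}

We complete the proof of Theorem \ref{theorem-A} by counting eigenvalues. For $\tau\ge0$ put
$$
V(\tau)=(2\pi)^{-d}\int_{\R^d}\#\{\text{eigenvalues of }h_\tau(\xi)\text{ in }[0,1]\}\,d\xi .
$$

\begin{thm}\label{theorem-weyl}
There is $\tau_0\in(0,1)$ such that, for $\lambda\ge1$ and $0\le\e\le\tau_0\lambda^{-1/2}$,
$$
\big|\#\{k:\nu_{\e,k}\le\lambda\}-V(0)|\Omega|\lambda^{d/2}\big|\le C\big(\lambda^{(d-1)/2}+\e^2\lambda^{d/2+1}\big).
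$$
\end{thm}

Put $L=\sqrt\lambda$, $U=L\Omega$, $\tau=\e L$ and $h=h_\tau$. Let $H_U$ be the Friedrichs extension of $h(D)$ from $C_0^\infty(U)$, and let $\Pi$ be its spectral projection on $[0,1]$. By dilation, the number to be estimated is $\|\Pi\|_{HS}^2$.

Let $E_1(\xi)\le\dots\le E_m(\xi)$ be the eigenvalues of $h(\xi)$, and let $e_j(\xi)$ be a measurable choice of orthonormal eigenvectors. We write $E_j^0$ and $e_j^0$ for the same objects when $\tau=0$. By \eqref{h-properties},
\begin{equation}\label{radial}
E_j(\rho'\theta)-E_j(\rho\theta)\ge c(\rho'^2-\rho^2)\qquad(\rho'\ge\rho\ge0,\ |\theta|=1).
\end{equation}

\begin{lemma}\label{lemma-volume}
If $\tau_0$ is small, then $|V(\tau)-V(0)|\le C\tau^2$ for $0\le\tau\le\tau_0$.
\end{lemma}

\begin{proof}
Let $\rho_j(\theta)>0$ solve $E_j(\rho_j\theta)=1$. Then $V(\tau)=(2\pi)^{-d}d^{-1}\int_{S^{d-1}}\sum_j\rho_j^d\,d\theta$. Consider
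$$
p(\rho)=\det\big(\rho^2\hA(\theta)+\tau\rho^3N(\theta)+K\tau^2\rho^4-I\big).
$$
Fix a circle in the right half-plane that surrounds $[\kappa^{1/2},\kappa^{-1/2}]$. By Rouch\'e's theorem, $p$ has exactly $m$ zeros inside it for all small complex $\tau$. The sum of their $d$th powers,
$$
G(\theta,\tau)=\frac1{2\pi i}\oint\rho^d\,\frac{p'(\rho)}{p(\rho)}\,d\rho,
$$
is bounded and holomorphic in $\tau$. For small $\tau\ge0$ the $\rho_j$ lie inside the circle, and a value repeated $l$ times is a zero of order at least $l$. So $G=\sum_j\rho_j^d$. Since $N$ is odd, $G(-\theta,\tau)=G(\theta,-\tau)$. The integral of $G$ over the sphere is therefore even in $\tau$, and the lemma follows.
\end{proof}

The multiplicities of $\hA(\xi)$ may vary with $\xi$. The next lemma shows that nearly equal eigenvalues have nearly equal group velocities in most directions. Define
$$
\omega_\gamma(\xi)=\sup\big|\ip{\partial_l\hA(\xi)e}{e}-\ip{\partial_l\hA(\xi)e'}{e'}\big| .
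$$
The supremum is over $1\le l\le d$ and over unit vectors $e,e'$ in the spectral subspace of $\hA(\xi)$ for a common closed interval of length $\gamma$. This function increases with $\gamma$, and $\omega_\gamma(\rho\theta)=\rho\,\omega_{\gamma/\rho^2}(\theta)$.

\begin{lemma}\label{lemma-velocity}
For all $\gamma>0$ we have $\int_{S^{d-1}}\omega_\gamma\,d\theta\le C\sqrt\gamma$.
\end{lemma}

\begin{proof}
We may assume $t=\sqrt\gamma\le1$. The sum $S_j=E_1^0+\dots+E_j^0$ is the minimum of $\operatorname{tr}(P\hA)$ over orthogonal projections $P$ of rank $j$. Let $\mathbf e_l$ be the $l$th coordinate vector, and let $E^0_j(\xi)$ be the first eigenvalue in the interval. Use the span of $e^0_1(\xi),\dots,e^0_{j-1}(\xi),e$ as a trial space at $\xi+t\mathbf e_l$, and the same span with $e'$ in place of $e$ at $\xi-t\mathbf e_l$. This gives
$$
t\big\{\ip{\partial_l\hA(\xi)e'}{e'}-\ip{\partial_l\hA(\xi)e}{e}\big\}\le2S_j(\xi)-S_j(\xi+t\mathbf e_l)-S_j(\xi-t\mathbf e_l)+Ct^2 .
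$$
The same argument with $e=e'=e_j^0(\xi)$ shows that the right side is nonnegative for every $j$ and $l$. Its integral over $[-1,1]^d$ is $O(t^2)$, because $S_j$ is locally Lipschitz. Summing over $j$ and $l$ gives $\int_{[-1,1]^d}\omega_\gamma\le Ct$. Finally, $\omega_\gamma(\theta)\le2\omega_\gamma(\rho\theta)$ for $\frac12\le\rho\le1$.
\end{proof}

We also need a version of the classical smoothing inequality of Esseen. For a measure $\mu$ on $\R$, write $\hat\mu(t)=\int e^{-its}d\mu(s)$.

\begin{lemma}\label{lemma-esseen}
Let $\mu,\mu^*$ be finite positive measures on $\R$ with equal mass and finite first moments. For $T>0$,
$$
\big|(\mu-\mu^*)((-\infty,1])\big|\le C\int\frac{d\mu^*(s)}{1+T^2(s-1)^2}+C\int_0^T|\hat\mu(t)-\hat\mu^*(t)|\,\frac{dt}t .
$$
\end{lemma}

\begin{proof}
Take a Schwartz function $\phi\ge0$ with integral $1$ and Fourier transform supported in $[-1,1]$. Put $F_\pm=\phi*\big(1_{(-\infty,0]}\pm C(1+s^2)^{-1}\big)$. For large $C$ we have $F_-\le1_{(-\infty,0]}\le F_+$ and $F_+-F_-\le C'(1+s^2)^{-1}$. The derivatives $F_\pm'$ are integrable and have Fourier transforms supported in $[-1,1]$. By Fourier inversion, $\int F_\pm(T(s-1))\,d(\mu-\mu^*)$ is bounded by the last term in the statement.
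\end{proof}

For $|\theta|=1$ define $v_j(\theta)\in\R^d$ by
$$
v_j(\theta)\cdot\mathbf e_l=E_j^0(\theta)^{-1/2}\ip{\partial_l\hA(\theta)e_j^0(\theta)}{e_j^0(\theta)} .
$$
Since $\theta\cdot v_j(\theta)=2E_j^0(\theta)^{1/2}$, we have $|v_j|\approx1$. For a scalar function $\varphi\in C_0^\infty(U)$, let $T_\varphi(v)$ be the supremum of those $T$ for which $\operatorname{supp}\varphi+tv\subset U$ either for all $t\in[0,T]$ or for all $t\in[-T,0]$.

\begin{lemma}\label{lemma-local}
Let $\varphi\in C_0^\infty(U)$ be real and supported in a ball of radius $r\ge1$, with $|\partial^\alpha\varphi|\le C_\alpha r^{-|\alpha|}$ for all $\alpha$. Then
$$
\big|\|\varphi\Pi\|_{HS}^2-V(\tau)\|\varphi\|^2\big|\le Cr^d\Big\{\tau^2+r^{-19/18}+\sum_{j=1}^m\int_{S^{d-1}}\frac{d\theta}{T_\varphi(v_j(\theta))}\Big\}.
$$
\end{lemma}

\begin{proof}
Put $\psi=\varphi e^{ix\cdot\xi}e_j(\xi)$. Let $\mu$ and $\mu'$ be the spectral measures of $\psi$ for $H_U$ and for $h(D)$ on $\R^d$. By Plancherel's theorem,
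$$
\|\varphi\Pi\|_{HS}^2-V(\tau)\|\varphi\|^2=(2\pi)^{-d}\sum_j\int\Delta_j(\xi)\,d\xi,\qquad\Delta_j=(\mu-\mu')([0,1]).
$$
The two operators agree on $C_0^\infty(U)$, and each estimate below for $H_U$ holds equally for $h(D)$.

\emph{Step 1: large $\xi$.} Fix $C_0\ge1$ so that $h(\xi)\ge2$ for $|\xi|\ge C_0$. For such $\xi$ we have $|\partial^\alpha h\,h^{-1}|\le C/|\xi|$ when $|\alpha|\ge1$. For $\phi\in C_0^\infty(U)$ put $\mathcal F(\phi)=\sup_{|e|=1}\|\Pi(\phi e^{ix\cdot\xi}e)\|$. The identity
$$
\phi e^{ix\cdot\xi}e=H_U(\phi e^{ix\cdot\xi}h^{-1}e)-\sum_{1\le|\alpha|\le4}\frac{D^\alpha\phi}{\alpha!}\,e^{ix\cdot\xi}\,\partial^\alpha h\,h^{-1}e
$$
gives $\mathcal F(\phi)\le\frac12\mathcal F(\phi)+C|\xi|^{-1}\sum_{1\le|\alpha|\le4}\mathcal F(D^\alpha\phi)$. Iterating $d$ times, we get $\mathcal F(\varphi)\le C(r|\xi|)^{-d}r^{d/2}$. So $|\xi|\ge C_0$ contributes $O(r^{-d})$.

\emph{Step 2: away from the level set $E_j=1$.} For $|\xi|\le C_0$ we have $\|(H_U-E_j(\xi))\psi\|\le Cr^{d/2-1}$. By Chebyshev's inequality,
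$$
|\Delta_j(\xi)|\le Cr^d\min\{1,\ r^{-2}|E_j(\xi)-1|^{-2}\}.
$$
By \eqref{radial}, the part of this ball where $|E_j-1|\le a$ has measure $O(a)$. Hence $\int|\Delta_j|\le Cr^{d-1}$, which proves the lemma if $r$ is bounded or $\tau\ge r^{-1/2}$. From now on $r$ is large, $\tau\le r^{-1/2}$ and $a=r^{-17/18}$. The region $|E_j-1|>a$ contributes $O(r^{d-2}/a)=O(r^{d-19/18})$.

\emph{Step 3: the shell $|E_j-1|\le a$.} Write $\xi=\rho\theta$, so that $\rho\approx1$. Put $E=E_j(\xi)$, $e=e_j(\xi)$, $v=(v^1,\dots,v^d)=v_j(\theta)$ and $\gamma=r^{-1/3}$. Let $P$ be the spectral projection of $\hA(\xi)$ on $[E-\gamma,E+\gamma]$.

Since $|h(\xi)-\hA(\xi)|\le C\tau$, we have $|(I-P)e|\le C\tau/\gamma$, and $e_j^0(\theta)$ lies in the range of $P$. Also
$$
\ip{\partial_l\hA(\xi)e_j^0(\theta)}{e_j^0(\theta)}=E_j^0(\xi)^{1/2}v^l=v^l+O(a+\tau).
$$
Therefore $|P(\partial_l\hA(\xi)-v^l)P|\le C(\omega_{C\gamma}(\theta)+a+\tau)$. Define
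$$
w_l=-(\hA(\xi)-E)^{-1}(I-P)(\partial_l\hA(\xi)-v^l)e .
$$
Then $|w_l|\le Cr^{1/3}$ and
\begin{equation}\label{transport}
|(\partial_lh(\xi)-v^l)e+(h(\xi)-E)w_l|\le C\omega,\qquad\omega:=\omega_{C\gamma}(\theta)+r^{-1/6}.
\end{equation}

Consider the wave packet
$$
u(t,x)=e^{i(x\cdot\xi-Et)}\Big(\varphi\,e+\sum_lD_l\varphi\,w_l\Big)(x-tv).
$$
Expanding $h(\xi+D)$ and using \eqref{transport}, we find $\|(h(D)-i\partial_t)u\|\le Cr^{d/2-1}\omega$. Let $T=\min\{T_\varphi(v)/2,\,r^{19/18}\}$. On one of the intervals $[0,T]$ and $[-T,0]$ we have $u(t)\in C_0^\infty(U)$. On that interval Duhamel's formula gives
$$
\|e^{-itH_U}\psi-u(t)\|\le Cr^{d/2}\big(r^{-2/3}+|t|r^{-1}\omega\big).
$$
Let $\mu^*$ be the image of $|\hat\varphi(\eta)|^2d\eta$ under $\eta\mapsto E+v\cdot\eta$, so that $\hat\mu^*(t)=e^{-itE}\ip{\varphi(\cdot-tv)}{\varphi}$. We obtain
$$
|\hat\mu(t)-\hat\mu^*(t)|\le Cr^d\big(r^{-2/3}+|t|r^{-1}\omega\big).
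$$
Both measures are real, so this holds for all $|t|\le T$. For $|t|\le1$ we use instead the bound $C|t|r^{d-1}$, which follows from the first estimate in Step 2. Applying Lemma \ref{lemma-esseen} to $\mu$ and to $\mu'$, we get
$$
|\Delta_j(\xi)|\le C\int\frac{|\hat\varphi(\eta)|^2\,d\eta}{1+T^2(E_j(\xi)+v\cdot\eta-1)^2}+Cr^{d+1/18}\omega .
$$
The quantities $v$, $T$ and $\omega$ do not depend on $\rho$, and $d\rho\le C\,dE_j$ by \eqref{radial}. Integration in $\rho$ over the shell therefore gives $Cr^d/T+Car^{d+1/18}\omega$. By Lemma \ref{lemma-velocity}, $\int\omega\,d\theta\le Cr^{-1/6}$. Since $ar^{1/18-1/6}=r^{-19/18}$, the proof is complete.
\end{proof}

\begin{lemma}\label{lemma-layer}
For every $x_0\in\R^d$, $\|1_{B(x_0,1)}\Pi\|_{HS}\le C$.
\end{lemma}

\begin{proof}
Let $w=\exp(-\gamma(1+|x-x_0|^2)^{1/2})$ with $0<\gamma<1$. For $0\le l\le d$, Leibniz's rule gives
$$
\operatorname{Re}\fm_\tau(w^{-l}u,w^lu)\ge\fm_\tau(u)-C\gamma(\fm_\tau(u)+\|u\|^2).
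$$
Fix $\gamma$ small. Then the operators $G_l=w^l(H_U+1)^{-1}w^{-l}$ have norm at most $C$ from $L^2(U)$ to $H^1(\R^d)$. By the inequality $\|f(x)g(D)\|_{S_p}\le C\|f\|_{L^p}\|g\|_{L^p}$ for the Schatten classes with $p\ge2$ \cite[Theorem 4.1]{Simon}, multiplication by $w$ maps $H^1(\R^d)$ to $L^2$ with $S_{2d}$ norm at most $C$. Hence
$$
w^d(H_U+1)^{-d}=(wG_{d-1})\cdots(wG_0)
$$
has Hilbert--Schmidt norm at most $C$. It remains to note that $\|(H_U+1)^d\Pi\|\le2^d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-weyl}]
Since $\Omega$ is Lipschitz, there are $\eta\in(0,\frac14)$ and $r_0>0$ with the following property. For each $x\in U$ with $\dist(x,\partial U)\le r_0L$ there is a unit vector $\mathbf e$ such that
\begin{equation}\label{cone}
B(y+s\mathbf e,4\eta s)\subset U\qquad\text{for all }y\in U\cap B(x,2r_0L),\ 0<s\le r_0L .
\end{equation}
Take a Whitney partition $\sum_i\varphi_i^2=1$ of $U$. Here $\varphi_i\in C_0^\infty(B(x_i,r_i))$, $r_i=\eta\dist(x_i,\partial U)$, $|\partial^\alpha\varphi_i|\le C_\alpha r_i^{-|\alpha|}$, and the balls $B(x_i,cr_i)$ are disjoint. Then $\|\Pi\|_{HS}^2=\sum_i\|\varphi_i\Pi\|_{HS}^2$.

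The balls with $r_i<1$ lie in a set covered by $CL^{d-1}$ unit balls. By Lemma \ref{lemma-layer}, they contribute $O(L^{d-1})$ to this sum, and also to $|U|=\sum_i\|\varphi_i\|^2$. To the other balls we apply Lemma \ref{lemma-local}. There are $O((L/r)^{d-1})$ balls with $r\le r_i<2r$, so
$$
\sum_ir_i^d\le CL^d,\qquad\sum_{r_i\ge1}r_i^{d-19/18}\le CL^{d-1}.
$$
In view of Lemma \ref{lemma-volume}, it remains to show that, for each fixed $v$ with $|v|\approx1$,
\begin{equation}\label{chords}
\sum_i\frac{r_i^d}{T_{\varphi_i}(v)}\le CL^{d-1}.
\end{equation}

If $\dist(x_i,\partial U)>r_0L$, then $T_{\varphi_i}(v)\ge cL$, and these terms are harmless. Otherwise let $\mathbf e$ be the vector in \eqref{cone} for $x_i$. Put $s=\frac12\dist(x_i,\partial U)$ and $B_i'=B(x_i-s\mathbf e,r_i)$. These balls lie in $U$ and have bounded overlap. For $y\in B_i'$ we have $B(x_i,r_i)\subset B(y+s\mathbf e,4\eta s)$. By \eqref{cone}, it follows that $B(x_i,r_i)+tv\subset U$ as long as $y+tv\in U$ and $|tv|\le r_0L$.

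Let $\ell(y)$ be the length of the component of $\{t:y+tv\in U\}$ that contains $0$. We have shown that $T_{\varphi_i}(v)\ge c\min\{\ell(y),L\}$ for all $y\in B_i'$. So the sum in \eqref{chords} is at most $CL^{d-1}+C\int_U\ell(y)^{-1}dy$. On a line parallel to $v$, each component of $U$ contributes exactly $|v|$ to this integral and has its first endpoint on $\partial U$. By the area formula,
$$
\int_U\frac{dy}{\ell(y)}\le|v|\int_{v^\perp}\#\big(\partial U\cap(z+\R v)\big)\,dz\le|v|\,\sigma(\partial U)\le CL^{d-1}.\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-A}]
Write $\lambda=\lambda_{0,k}$. If $\e^2\lambda\ge c$ for a fixed small $c>0$, then $\lambda\le CR(\e,\lambda)$, and \eqref{main} follows from $\lambda_{\e,k}\approx\lambda$. Suppose that $\e^2\lambda<c$. Then \eqref{low} holds, and it remains to prove the bound $C(\lambda^{1/2}+\e^2\lambda^2)$. This is trivial for bounded $\lambda$, so let $\lambda$ be large.

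By Theorem \ref{theorem-reduction}, $\nu_{\e,k}\approx\lambda$. Applying Theorem \ref{theorem-weyl} at $\nu_{\e,k}$ and just below it, we get
$$
\big|k-V(0)|\Omega|\nu_{\e,k}^{d/2}\big|\le C\big(\lambda^{(d-1)/2}+\e^2\lambda^{d/2+1}\big).
$$
The same holds with $\nu_{0,k}=\lambda$ in place of $\nu_{\e,k}$. Subtracting, we find $|\nu_{\e,k}-\lambda|\le C(\lambda^{1/2}+\e^2\lambda^2)$. Since $\e\lambda\le\lambda^{1/2}$, Theorem \ref{theorem-reduction} now gives the result.
\end{proof}

\section{Lower bounds}

This section contains the proof of Theorem \ref{theorem-B}. Constants may now depend on the example. Let
$$
\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Sigma'=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\Theta=i\Sigma\Sigma' .
$$
The matrix $\Theta$ is Hermitian, with zero diagonal and eigenvalues $\pm1$.

\begin{lemma}\label{lemma-laminate}
Let $A_1,\dots,A_d$ be real positive definite symmetric $m'\times m'$ matrices, and let $p,q\in\{2,\dots,d\}$. There is a smooth $A$ satisfying \eqref{ellipticity}--\eqref{symmetry}, with $m=2m'$, such that
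$$
\hA(\xi)=\sum_j\xi_j^2\,A_j\otimes I,\qquad N(\xi)=4\pi\,\xi_1\xi_p\xi_q\,A_1\otimes\Theta .
$$
\end{lemma}

\begin{proof}
Let the $A_j$ act on the first factor of $\R^{m'}\otimes\R^2$, and $\Sigma,\Sigma'$ on the second. Define $Z_2,\dots,Z_d$ by
$$
Z_\xi(t)=\sum_{j\ge2}\xi_jZ_j(t)=\xi_p\cos(2\pi t)\,\Sigma+\xi_q\sin(2\pi t)\,\Sigma' .
$$
For $\eta=(\eta_1,\dots,\eta_d)$ with $\eta_j\in\R^m$, put
$$
\ip{A(y)\eta}{\eta}=\ip{A_1\tilde\eta}{\tilde\eta}+\sum_{j\ge2}\ip{A_j\eta_j}{\eta_j},\qquad\tilde\eta=\eta_1-\sum_{j\ge2}Z_j'(y_1)\eta_j .
$$
For $F=\xi\otimes e+\nabla Z_\xi(y_1)e$ we have $\tilde F=\xi_1e$. Thus $AF$ depends only on $y_1$ and has a constant first component. Hence $\chi_\xi=Z_\xi(y_1)$, and the formula for $\hA$ follows. Since $Z_\xi$ has mean zero and $\int_0^1Z_\xi'Z_\xi\,dt=-2\pi\xi_p\xi_q\Sigma\Sigma'$,
$$
\int_Y\ip{AF}{\xi\otimes\chi_\xi e}=-\xi_1\int_0^1\ip{A_1e}{Z_\xi'Z_\xi e}\,dt=2\pi i\,\xi_1\xi_p\xi_q\ip{A_1e}{\Theta e}.
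$$
Now use \eqref{def-N}.
\end{proof}

In the proofs of (i) and (ii), $n$ is a large integer, $E=E_0n^2$ with $E_0>0$ fixed, and $\Lambda=8E$. The period $\e$ satisfies $\e\le n^{-2}$. We put $W=\e n^3$ and let $P$ be the orthogonal projection onto $X$. Theorem \ref{theorem-matrix} then reads
\begin{equation}\label{matrix-n}
\|\sB\|\le CW,\qquad|\lambda_{\e,k}-\mu_k|\le CW/n\quad\text{if }\lambda_{0,k}\le2E .
\end{equation}

\begin{lemma}\label{lemma-expectation}
Let $\{\xi^s\}$ be a fixed finite set of distinct vectors. Suppose that $u=\sum_se^{in\xi^s\cdot x}G_s$ belongs to $H_0^1(\Omega)$ and that, in $L^2(\Omega)$,
$$
\|G_s\|\le C,\qquad\|\nabla G_s\|=o(n),\qquad\|(\cL_0-E)u\|=o(n^2).
$$
Then, with $o(1)$ depending only on these bounds,
$$
\|Pu\|^2=\sum_s\|G_s\|^2+o(1),\qquad\ip{\sB Pu}{Pu}=W\Big\{\sum_s\ip{N(\xi^s)G_s}{G_s}+o(1)\Big\}.
$$
\end{lemma}

\begin{proof}
We have $\|u-Pu\|=o(1)$ and $\|(\cL_0-E)Pu\|=o(n^2)$. In Lemma \ref{lemma-boundary}, applied to $Pu$, we therefore have $\|f\|\le Cn^2$ and $\|g\|^2=o(n^3)$. Take $t=1/(bn)$ with $b$ large and fixed. By \eqref{b-bound},
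$$
W^{-1}\ip{\sB Pu}{Pu}=\int\zeta\Big(\frac{\xi}{bn}\Big)\ip{N(\xi/n)\hat u}{\hat u}\,d\xi+O(b^{-1})+o(1).
$$
Extension by zero is bounded from $H^{1/4}(\Omega)$ to $H^{1/4}(\R^d)$, so $\|1_\Omega G_s\|_{H^{1/4}}=o(n^{1/4})$. Hence, up to $o(1)$ in $L^2$, the Fourier transform of the $s$th term of $u$ is supported within distance $o(n)$ of $n\xi^s$. Both formulas follow on letting $n\to\infty$ and then $b\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-B}(i)]
Use Lemma \ref{lemma-laminate} with $A_1=A_2=1$ and $p=q=2$, so that $\cL_0=-\Delta$. Let $\Omega$ have vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$. Let $\mathcal W$ be the group of order six generated by the reflections in the two sides through the origin. We use Lam\'e's description of the spectrum \cite{McCartin}. All the $\lambda_{0,k}$ are integer multiples of $16\pi^2/9$, and for $\xi^0=\frac{2\pi}3(1,3\sqrt3)$ and $e\in\mathbb C^2$,
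$$
u=\sum_{s\in\mathcal W}\det(s)\,e^{in(s\xi^0)\cdot x}e
$$
is a Dirichlet eigenfunction with eigenvalue $E=n^2|\xi^0|^2$.

In polar coordinates, $\xi_1\xi_2^2=\frac14|\xi|^3(\cos\vartheta-\cos3\vartheta)$. Its mean over the orbit of $\xi^0$ is $-\frac14|\xi^0|^3\cos3\vartheta^0\ne0$. Taking for $e$ a suitable eigenvector of $\Theta$, we get from Lemma \ref{lemma-expectation} that $\ip{\sB u}{u}\le-c_1W\|u\|^2$ for large $n$.

Let $k$ be the first index with $\lambda_{0,k}=E$. Let $u'$ lie in the span of the first $k-1$ eigenfunctions, and let $u''$ be a multiple of $u$. By \eqref{matrix-n}, $\ip{(\sH+\sB-E)(u'+u'')}{u'+u''}$ is at most
$$
-c_1W\|u''\|^2+CW\|u'\|\|u''\|-(1-CW)\|u'\|^2\le-\tfrac12c_1W\|u'+u''\|^2,
$$
provided $W$ is below a fixed small constant. Thus $\mu_k\le E-\frac12c_1W$. By \eqref{matrix-n}, $\lambda_{\e,k}\le\lambda_{0,k}-\frac14c_1W$ for large $n$. For $C\le\lambda\le\e^{-2/3}$, it suffices to take $n=\lfloor c\sqrt\lambda\rfloor$ with $c$ small.
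\end{proof}

For part (ii) we need a system with a dispersion branch that is flat to high order. Put $\mathbf 1=(1,\dots,1)$ and $\beta=(1,1,2,4,\dots,2^{d-2})$.

\begin{lemma}\label{lemma-flat}
For each $\ell\ge2$ there are real positive definite symmetric matrices $A_1,\dots,A_d$ and a vector-valued polynomial $\mathcal V$, with $\mathcal V(\mathbf 1)\ne0$, such that
\begin{equation}\label{flat}
\Big(\sum_j\xi_j^2A_j-(\beta\cdot\xi)^2\Big)\mathcal V(\xi)=O(|\xi-\mathbf 1|^\ell)\qquad\text{as }\xi\to\mathbf 1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the $\ell\times\ell$ matrix with ones on the two diagonals next to the main one and zeros elsewhere. Let $\mathcal M=\operatorname{diag}(\frac12,\frac38,\dots,\frac38)$ and $y(z)=(1,2z,\dots,(2z)^{\ell-1})$. Row by row one checks that
$$
\big\{(1+z)^2(I-J/4)+(1-z)^2(I+J/4)-4\mathcal M\big\}y(z)=\big\{2(1+z^2)-zJ-4\mathcal M\big\}y(z)=O(z^{\ell+1}).
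$$
Indeed, every entry vanishes except the last. The matrices $Q_\pm=\mathcal M^{-1/2}(I\mp J/4)\mathcal M^{-1/2}$ are positive definite. The polynomial $\mathbf y(p,q)=(p+q)^{\ell-1}\mathcal M^{1/2}y(\frac{p-q}{p+q})$ satisfies
$$
\big(p^2Q_++q^2Q_--(p+q)^2\big)\mathbf y(p,q)=O(|p-q|^{\ell+1}).
$$
Put $p_j=\beta_1\xi_1+\dots+\beta_j\xi_j$, $a_1=\xi_1^2$ and $\mathcal V_1=1$. For $j\ge2$ define
$$
a_j=Q_+\otimes a_{j-1}+(\beta_j\xi_j)^2\,Q_-\otimes I,\qquad\mathcal V_j=\mathbf y(p_{j-1},\beta_j\xi_j)\otimes\mathcal V_{j-1}.
$$
Since $p_{j-1}=\beta_j\xi_j>0$ at $\xi=\mathbf 1$, induction gives $(a_j-p_j^2)\mathcal V_j=O(|\xi-\mathbf 1|^\ell)$ and $\mathcal V_j(\mathbf 1)\neq0$. Finally, $a_d=\sum_j\xi_j^2A_j$ with positive definite $A_j$, and we take $\mathcal V=\mathcal V_d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-B}(ii)]
Fix $\ell\ge2d/\delta^2$. Apply Lemma \ref{lemma-laminate}, with $p=2$ and $q=3$, to the matrices of Lemma \ref{lemma-flat}. Then $X=X_1\otimes\mathbb C^2$, $\sH=\sH_1\otimes I$ and $\sB=\sB_1\otimes\Theta$. Put $E=(\beta\cdot\mathbf 1)^2n^2$ and $\rho=n^{-\delta/d}$. We first choose $\Omega$ and show that, for large $n$,
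\begin{equation}\label{claim}
\max_{\lambda_{0,k}\le2E}|\lambda_{\e,k}-\lambda_{0,k}|\ge c\rho^{d-1}W\qquad\text{if }\ c'n^{3-2/\delta}\le W\le\rho^dn ,
\end{equation}
where $c'>0$ is any fixed constant.

\emph{Step 1: the domain.} On the torus $\mathbb T=(\R/2\pi\mathbb Z)^d$ the lines $t\mapsto x^0+t\beta$ are closed. Let $\varsigma(x)=\operatorname{sgn}(\sin x_1\sin x_2\sin x_3)$. The mean of $\varsigma$ along a line depends continuously on $x^0$, and it equals $1$ for $x^0=(0,\frac\pi2,0,\dots,0)$. Let $\mathcal Z$ be the set of points with at least two coordinates in $\pi\mathbb Z$. It has codimension two, so the lines that meet it fill a closed null set. Hence there is a small closed cube $I\subset\{x_1=0\}$ such that every line through $I$ avoids $\mathcal Z$ and has mean of $\varsigma$ at least $\frac12$. Let $\mathcal T$ be the union of these lines.

For $s\in\{\pm1\}^d$ write $sx=(s_1x_1,\dots,s_dx_d)$. Let $\Omega$ be a smooth convex domain obtained by rounding the cube $(0,\pi)^d$ in a neighborhood of $\mathcal Z$ that misses all the sets $s\mathcal T$.

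\emph{Step 2: a cluster.} Divide $I$ into $M\approx(\rho n)^{d-1}$ congruent cubes. Place a rescaled copy of a fixed bump function in each, and extend these functions to be constant along the lines. Every $G$ in their span satisfies
$$
\beta\cdot\nabla G=0,\qquad\|\partial^\alpha G\|\le C_\alpha(\rho n)^{|\alpha|}\|G\|,\qquad\int_{\mathbb T}\varsigma|G|^2\ge\tfrac12\|G\|^2,
$$
with norms in $L^2(\mathbb T)$. Define
$$
U_G=e^{in\mathbf 1\cdot x}\,\mathcal V(\mathbf 1+D/n)G,\qquad u_G(x)=\sum_{s\in\{\pm1\}^d}s_1\cdots s_d\,U_G(sx).
$$
The function $u_G$ is odd and $2\pi$-periodic in each variable, and it vanishes near the rounded part of $\partial\Omega$. So $u_G\in H_0^1(\Omega)$.

We have $(\beta\cdot D)^2U_G=EU_G$, and $\sum_jA_jD_j^2$ commutes with the reflections. By \eqref{flat}, $\|(\sum_jA_jD_j^2-E)u_G\|\le Cn^2\rho^\ell\|G\|$. Moreover $\|\mathcal V(\mathbf 1+D/n)G-\mathcal V(\mathbf 1)G\|\le C\rho\|G\|$.

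Apply Lemma \ref{lemma-expectation} to $u_G\otimes e$, where $\Theta e=e$, $|e|=1$ and $\|G\|=1$. The frequencies are $\xi^s=s$, and $N(s)=4\pi s_1s_2s_3A_1\otimes\Theta$. Denoting the projection onto $X_1$ also by $P$, we find $\|Pu_G\|^2=|\mathcal V(\mathbf 1)|^2+o(1)$ and
$$
\ip{\sB_1Pu_G}{Pu_G}=W\Big\{4\pi\ip{A_1\mathcal V(\mathbf 1)}{\mathcal V(\mathbf 1)}\int_{\mathbb T}\varsigma|G|^2+o(1)\Big\}\ge cW .
$$
Thus the functions $Pu_G$ form an $M$-dimensional subspace $\mathcal Y\subset X_1$, and for $u\in\mathcal Y$,
\begin{equation}\label{cluster}
\ip{\sB_1u}{u}\ge cW\|u\|^2,\qquad\|(\sH_1-E)u\|\le Cn^{2-2/\delta}\|u\|=o(W)\|u\| .
\end{equation}

\emph{Step 3: the cluster forces a displacement.} Put $x_k=\lambda_{0,k}-E$ and $y_k=\mu_k-E$ for $k\le\dim X$. Let $Z=\sH_1-E$, let $Q$ be the orthogonal projection onto $\mathcal Y$, and let $Q'=I-Q$. The trace norm $\|\cdot\|_1$ does not increase when off-diagonal blocks are deleted. Together with the triangle inequality and \eqref{cluster}, this gives
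\begin{align}
\sum_k|y_k|=\sum_\pm\|Z\pm\sB_1\|_1&\ge2\|Q\sB_1Q\|_1+2\|Q'ZQ'\|_1\notag\\
&\ge2\|Q\sB_1Q\|_1+2\|Z\|_1-4\|ZQ\|_1\ge\sum_k|x_k|+cMW .\label{convex}
\end{align}

To localize this inequality near $E$, let $\Gamma(x)=(x^2+n^2)^{1/2}$. By Theorem \ref{theorem-weyl} with $\e=0$, any interval of length $n$ contains $O(n^{d-1})$ of the $x_k$. Choose an orthonormal eigenbasis $\phi_k$ of $\sH$ consisting of tensor products with the standard basis of $\mathbb C^2$. Then $\ip{\sB\phi_k}{\phi_k}=0$, so $\|(\sH+\sB-E)\phi_k\|^2\le x_k^2+CW^2$. By Jensen's inequality for the square root,
\begin{equation}\label{concave}
\sum_k\Gamma(y_k)\le\sum_k\big(\Gamma(x_k)^2+CW^2\big)^{1/2}\le\sum_k\Gamma(x_k)+CW^2n^{d-2}\ln n .
\end{equation}
The Lipschitz function $f(x)=|x|-\Gamma(x)$ satisfies $|f'|\le n^2/\Gamma^2$, and $|y_k-x_k|\le CW\le Cn$. Therefore
$$
\sum_k\big(f(y_k)-f(x_k)\big)\le C\sum_k\frac{n^2|y_k-x_k|}{\Gamma(x_k)^2}\le Cn^{d-1}\max_{x_k\le E}|y_k-x_k|+CWn^{d-2}.
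$$
Comparing this with the difference of \eqref{convex} and \eqref{concave}, we obtain
$$
\max_{\lambda_{0,k}\le2E}|\mu_k-\lambda_{0,k}|\ge W\big(c\rho^{d-1}-Cn^{-1}-CWn^{-1}\ln n\big).
$$
Since $W\le\rho^dn$ and $\rho^{d-1}n\to\infty$, \eqref{claim} follows from \eqref{matrix-n}.

\emph{Step 4: choice of parameters.} Given $\lambda\ge\max\{C,\e^{-\delta}\}$, let $n$ be the largest integer with $2E\le\lambda$. Let $j$ be the least positive integer with $\e n^3/j\le\rho^dn$. For the period $\e/j$ we have
$$
W\ge\tfrac12\min\{\e n^3,\rho^dn\}\ge c'n^{3-2/\delta}.
$$
So \eqref{claim} applies and gives $\mathcal E(\e,\lambda)\ge c\rho^{2d}\min\{\e n^3,n\}$. As $n\approx\sqrt\lambda$ and $\rho^{2d}=n^{-2\delta}$, this is the desired bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-B}(iii)]
Let $A=\operatorname{diag}(a(y_1),1,\dots,1)$, where $a=1$ on $[0,\frac13)$ and $a=4$ on $[\frac13,1)$. The homogenized matrix is $\operatorname{diag}(2,1,\dots,1)$. For the equation $-(au')'=s^2u$, the transfer matrix over one period has half-trace $1-\frac94\sin^2(s/3)$. For small $s\ge0$, the quasimomentum is therefore
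$$
k(s)=2\arcsin\Big(\frac3{\sqrt8}\sin\frac s3\Big)\ge\frac s{\sqrt2}(1+cs^2).
$$
By Floquet theory, a nonzero real solution has $lk(s)/\pi+O(1)$ zeros on an interval of length $l$. By Sturm's oscillation theorem, the operator $-\frac d{dx}a(x/\e)\frac d{dx}$ on $(0,\pi)$ thus has $\e^{-1}k(\e\sqrt\mu)+O(1)$ Dirichlet eigenvalues in $[0,\mu]$, provided $\e^2\mu$ is small. For the homogenized operator this number is $\sqrt{\mu/2}+O(1)$.

Let $\mathcal N_\e$ be the counting function of the $\lambda_{\e,k}$, and let $\lambda'$ be a small fixed multiple of $\lambda$. Separate variables, and sum over $p\in\mathbb N^{d-1}$ with $\mu=\lambda'-|p|^2>0$. This gives
$$
\mathcal N_\e(\lambda')\ge\mathcal N_0(\lambda')+c\,\e^2\lambda^{d/2+1}-C\lambda^{(d-1)/2}.
$$
If $\e^2\lambda^{3/2}$ is large, Theorem \ref{theorem-weyl} with $\e=0$ yields $\mathcal N_\e(\lambda')>\mathcal N_0(\lambda'+c'\e^2\lambda^2)$ for a small $c'>0$. For $k=\mathcal N_\e(\lambda')$ we then have $\lambda_{0,k}-\lambda_{\e,k}\ge c'\e^2\lambda^2$ and $\lambda_{0,k}\le C\lambda'\le\lambda$.
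\end{proof}

\end{document}
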